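\documentclass[leqno,12pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ab}{\mathrm{ab}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Chat}{\widehat{\mathcal{C}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ihat}{\widehat{\mathcal{I}}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\P}{\mathbb{P}}
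\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\Q_{\ell}}
\newcommand{\Zl}{\Z_{\ell}}
\newcommand{\QZ}{\Q/\Z}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\Vhat}{\widehat{V}}
\newcommand{\sighat}{\widehat{\sigma}}
\newcommand{\fgXab}{\pi_1(X)^{\ab}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\Xinf}{X_{\infty}}
\newcommand{\ssm}{\smallsetminus}
\def\sn{\smallskip\noindent}

\title{Class field theory over $p$-adic fields\\ and the connected component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the class field theory of S.~Saito and T.~Hiranouchi for curves over a
$p$-adic field, the reciprocity map has a large divisible kernel.
We show that this kernel disappears once each local term of the class group
is replaced by its profinite completion. The resulting reciprocity sequence
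is exact as a sequence of abstract groups, and the original kernel is the
connected component of $0$. For varieties of any dimension, possibly open or
singular, the same operation removes exactly the maximal divisible subgroup
and leaves a kernel of finite exponent.
\end{abstract}

\section{Introduction}
For a regular curve over a finite field, the reciprocity map loses only
the connected component of $0$ in the class group. G.~Wiesend proved the
corresponding fact for regular arithmetic schemes of any dimension
(\cite{Wiesend}, \cite{KS}). Now let $k$ be a finite extension of $\Q_p$
and $X$ a regular, geometrically connected curve over $k$. Write $K$ for its
function field, $\Xbar$ for its regular compactification, and
$\Xinf=\Xbar\ssm X$. Extending the theory of S.~Saito \cite{Saito} for proper
curves, T.~Hiranouchi \cite{H} constructed a reciprocity map
$$
 \sigma_X:\C_X=\Coker\Big(K_2(K)\to\bigoplus_{x\in X_0}k(x)^\times\oplus
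 \bigoplus_{y\in\Xinf}K_2(K_y)\Big)\longrightarrow\fgXab .
$$
He showed that its kernel is the maximal divisible subgroup, and that the
quotient by the closure of its image is $\Zhat^r$, where $r$ is the rank of
$\Xbar$.

This describes the relations among local elements only modulo one integer $n$
at a time. A relation is approximated by elements $\xi_n\in K_2(K)$, with no
control on the points at which $\xi_n$ is ramified. Dually, a family of local
characters satisfying reciprocity is shown to be global only if the orders of
its members are bounded. We remove both restrictions. Below, $G_F$ is the
absolute Galois group of a field $F$, and tensor products and direct sums are
the algebraic ones.

\begin{theorem}\label{thm:curve}
Let $X$ be a regular, geometrically connected curve over a finite extension
$k$ of $\Q_p$.

\sn
$\mathrm{(i)}$ The following sequence of abstract groups is exact:
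$$
 K_2(K)\otimes\Zhat\to\bigoplus_{x\in X_0}G_{k(x)}^{\ab}\oplus
 \bigoplus_{y\in\Xinf}G_{K_y}^{\ab}\to\fgXab\to\Zhat^r\to0 .
$$

\sn
$\mathrm{(ii)}$ Give $k(x)^\times$ its usual topology and $K_2(K_y)$ the
topology of subgroups of finite index. Then $\Ker(\sigma_X)$ is both the
closure of $0$ and the connected component of $0$ in $\C_X$.

\sn
$\mathrm{(iii)}$ If $X$ is not proper and $\Xbar$ has genus $g$, then
$$
 \Ker(\sigma_X)\simeq\Q^{(2^{\aleph_0})}\oplus(\QZ)^r\oplus
 (\Q_p/\Z_p)^{2g[k:\Q_p]} .
$$
\end{theorem}

Our main result treats all dimensions. For a variety $X$ over $k$ one has a
class group $\C_X$ in the style of Wiesend, built from the points and curves of
$X$. Completing its local terms as in (i) gives a group $\Chat_X$ and a map
$\sighat_X:\Chat_X\to\fgXab$ (see Section~\ref{sec:class}). Call a family of
characters $\chi_x\in H^1(k(x),\QZ)$, $x\in X_0$, a {\it compatible system}
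if its pull-back to every regular curve $C\to X$ is induced by an element of
$H^1(C,\QZ)$. It is {\it constant} if it is induced by an element of
$H^1(k,\QZ)$.

\begin{theorem}\label{thm:main}
Let $X$ be any geometrically connected variety over a finite extension $k$ of
$\Q_p$.

\sn
$\mathrm{(i)}$ The kernel of $\Chat_X\to G_k^{\ab}$, and hence that of
$\sighat_X$, has finite exponent.

\sn
$\mathrm{(ii)}$ The following subgroups of $\C_X$ coincide: the kernel of
$\C_X\to\Chat_X$, the maximal divisible subgroup, $\bigcap_n n\C_X$, the
closure of $0$, and the connected component of $0$.

\sn
$\mathrm{(iii)}$ There is an integer $N\ge1$ such that $N\chi$ is constant for
every compatible system $\chi$ on $X$. In particular every compatible system
has finite order.
\end{theorem}

\begin{corollary}\label{cor}
For $X$ as in Theorem~\ref{thm:curve} and every prime $\ell$, including
$\ell=p$, the regulator map
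$K_2(K)\otimes\Zl\to\varinjlim_U H^2(U,\Zl(2))$ is surjective. Here $U$ runs
over the dense open subsets of $X$.
\end{corollary}

For smooth projective $X$, the kernel of $\sigma_X$ was shown to be the sum of
a finite group and a divisible group by U.~Jannsen and S.~Saito \cite{JS} in
dimension $2$. P.~Forr\'e \cite{Forre} obtained this in any dimension with
divisibility away from $p$. Open smooth varieties were studied by T.~Yamazaki
\cite{Y} and by R.~Gupta, A.~Krishna and J.~Rathore \cite{GKR}. These results
describe $\C_X$ modulo its divisible part, whereas Theorem~\ref{thm:main}
concerns the divisible part itself. K.~Sato's surfaces \cite{Sato} show that
$\sighat_X$ need not be injective in dimension $\ge2$. T.~Geisser and B.~Morin
\cite{GM} obtain a reciprocity isomorphism in another way: under hypotheses on
the reduction, they replace the class group by a cohomology group. The
regulator on $K_2$ of a Tate curve was studied by M.~Asakura \cite{Asakura}.

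\begin{remark}
We do not prove that the kernels in Theorem~\ref{thm:main}~(i) are finite in
general. Nor do we determine the torsion of $\Ker(\sigma_X)$ for proper curves,
where it depends on the image of the regulator on $K_2(X)$.
\end{remark}

Section~\ref{sec:class} contains the definitions. In Section~\ref{sec:proof}
we treat characters on curves and reduce everything to
Theorem~\ref{thm:main}~(iii), which is proved in Section~\ref{sec:systems}.

From now on $k$ is a finite extension of $\Q_p$ with ring of integers $\O$. A
{\it variety} is a separated scheme of finite type over $k$, a {\it curve} is
an integral variety of dimension $1$, and $X_0$ is the set of closed points of
$X$. For an abelian group $A$ we write $A[n]$ and $A/n$ for the kernel and
cokernel of multiplication by $n$.

\section{Class Groups}\label{sec:class}
By a {\it local group} we mean $A=k'^\times$ or $A=K_2(k'((t)))$, with $k'/k$
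finite. Local class field theory, in dimension $2$ due to K.~Kato \cite{Kato},
identifies $\widehat A=\varprojlim A/n$ with $G^{\ab}_{k'}$ and
$G^{\ab}_{k'((t))}$ respectively. The tame symbol $K_2(k'((t)))\to k'^\times$
is a split surjection. Its kernel $K_2(k'[[t]])$ is the direct sum of a finite
group and a uniquely divisible group (\cite{Merkurjev}, \cite{Gabber}). So in
both cases the valuation of $k'$ gives a surjection $v:A\to\Z$, the kernel of
$\widehat A\to\Zhat$ is the product of a finite group and a finitely generated
$\Z_p$-module, and $A/n=\widehat A/n$ is finite. We topologize $A$ as in
Theorem~\ref{thm:curve}~(ii).

Let $X$ be a connected variety. Let $C$ run over the normalizations of the
closed curves in $X$, and put
$$
 \I_X=\bigoplus_{x\in X_0}k(x)^\times\oplus
 \bigoplus_C\bigoplus_{y\in C_\infty}K_2(k(C)_y),\qquad
 \R_X=\bigoplus_C K_2(k(C)).
$$
Tame symbols, norms and the inclusions $k(C)\subset k(C)_y$ define a map
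$\R_X\to\I_X$. A subset of $\I_X$ is open if it meets each finite partial sum
in an open set. Let $\Ihat_X$ be the direct sum of the completions of the
summands of $\I_X$. It is a $\Zhat$-module.

\begin{definition}
The {\it class group} of $X$ is $\C_X=\Coker(\R_X\to\I_X)$, with the quotient
topology. The {\it locally completed class group} is
$$
 \Chat_X=\Coker(\R_X\otimes\Zhat\to\Ihat_X).
$$
\end{definition}

Note that $\Chat_X/n=\C_X/n$. The reciprocity maps of the curves $C$ induce
$\sigma_X:\C_X\to\fgXab$ and a $\Zhat$-linear map $\sighat_X:\Chat_X\to\fgXab$.
We put
$$
 \Vhat(X)=\Ker(\Chat_X\to G_k^{\ab}).
$$
For $X$ as in Theorem~\ref{thm:curve}, the group $\C_X$ is that of \cite{H}.
Besides the theorem recalled in the introduction, we use the following results
(\cite{H}, Lem.~3 and Lem.~2).

\sn
(H1) The map $\C_X/n\to\fgXab/n$ is injective for all $n\ge1$.

\sn
(H2) The kernel of the norm $\C_X\to k^\times$ has finite image under
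$\sigma_X$.

\sn
We also need a standard fact. It follows from Frobenius weights if $\ell\ne p$
and from Hodge--Tate weights if $\ell=p$.

\sn
(W) For a regular curve $D$, the $G_k$-module $H^1(D_{\kbar},\Ql(-1))$ has no
non-zero trivial subquotient.

\smallskip
A {\it character} of $\Chat_X$ is a homomorphism to $\QZ$ which is continuous
on each summand of $\Ihat_X$. Equivalently, it is a character of $\C_X$ whose
restriction to each local group has finite order. No bound on these orders is
assumed. A character is determined by its components at closed points, since
$K_2(k(C))\to\bigoplus_{y\in C_\infty}K_2(k(C)_y)/n$ is surjective by weak
approximation.

\section{Proof of the Theorems}\label{sec:proof}
We first show that on a curve the orders are automatically bounded.

\begin{lemma}\label{lem:curve}
Let $X$ be a regular curve. Every character $\chi$ of $\Chat_X$ has finite
order and is induced by an element of $H^1(X,\QZ)$.
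\end{lemma}
\begin{proof}
We may replace $k$ by the field of constants of $X$. By (H1) it is enough to
show that $\chi$ has finite order. A multiple of $\chi$ vanishes at the
finitely many points of $\Xinf$, and extends by zero to $\Xbar$. So we may
assume that $X$ is proper. For a finite extension $k'/k$, composition with
norms gives a character $\chi'$ on $X_{k'}$, and $n\chi'=0$ implies
$n[k':k]\chi=0$. So we may also assume that there is a point $o\in X(k)$. Let
$g$ be the genus and $J$ the Jacobian of $X$.

\sn
{\it Step 1. The components $\chi_x$, $x\in X(k)$, form a finite subset of the
countable group $\Xi=H^1(k,\QZ)$.}
Since $\chi$ kills the symbols $\{f,a\}$ with $a\in k^\times$, there is a
homomorphism
$$
 \lambda:J(k)\to\Xi,\qquad \sum n_x x\mapsto\sum n_x\,\chi_x|_{k^\times}.
$$
As $J(k)$ is compact, it suffices to show that $\Ker(\lambda)$ is open. We may
assume $g\ge1$.

Choose $m_0\in X(k)^{2g}$ with distinct entries such that both halves of $m_0$
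lie in the \'etale locus of $X^g\to J$. Choose a divisor $E$ which is linearly
equivalent to the sum of these entries and disjoint from them. Let $M$ be a
small compact open neighbourhood of $m_0$ in the set of
$m=(x_1(m),\dots,x_{2g}(m))\in X(k)^{2g}$ with $\sum x_i(m)\sim E$. By the
choice of $m_0$, the map
\begin{equation}\label{eq:open}
 M\to J(k),\qquad m\mapsto\sum_{i\le g}(x_i(m)-o)
\end{equation}
is open. Choose $f_m\in H^0(X,\O_X(E))$ with divisor $\sum x_i(m)-E$,
depending continuously on $m$.

For $\psi\in\Xi^{2g}$ let $M_\psi$ be the set of $m\in M$ with
$\chi_{x_i(m)}=\psi_i$ for all $i$. We claim that $M_\psi$ is closed. Let $m$
be in its closure, and let $u\in K^\times$ be a unit at the points $x_i(m)$ and
along $E$. For $m'$ near $m$, the vanishing of $\chi$ on $\{f_{m'},u\}$ reads
$$
 \sum_i\chi_{x_i(m')}\big(u(x_i(m'))\big)=
 \sum_z\ord_z(E)\,\chi_z(u(z))+\sum_z\ord_z(u)\,\chi_z(f_{m'}(z)).
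$$
The right side involves a fixed finite set of points $z$, so it is constant for
$m'$ near $m$. Comparing $m$ with a nearby $m'\in M_\psi$, we get
$$
 \sum_i\chi_{x_i(m)}\big(u(x_i(m))\big)=\sum_i\psi_i\big(u(x_i(m))\big).
$$
The values $u(x_i(m))\in k^\times$ can be prescribed arbitrarily. Hence
$m\in M_\psi$, as claimed.

By Baire's theorem one of the countably many sets $M_\psi$ has an interior
point. By (\ref{eq:open}), $\lambda$ is then constant on a non-empty open set,
so its kernel is open.

\sn
{\it Step 2. The group $\C_X$ is generated by the groups $k(x)^\times$ with
$\deg x\le\max(1,2g)$.}
This is the degree reduction of Bass and Tate \cite{BT}. Let
$d=\deg x>\max(1,2g)$ and $a\in k(x)^\times$. The space $H^0(X,\O_X((d-1)o))$
injects into $k(x)$ and has dimension $d-g>d/2$. Hence $a=u(x)/u'(x)$ for two
non-zero elements $u,u'$ of it. By Riemann--Roch there is a function $f$ with
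divisor $x+E'-(d+g)o$, where $E'$ is effective of degree $g$. The tame symbol
of $\{f,u/u'\}$ is $a^{\pm1}$ at $x$, and is trivial at all other points of
degree $\ge d$. Induction on $d$ gives the assertion.

\smallskip
The field $k$ has finitely many extensions $k'$ of degree $\le\max(1,2g)$.
Step~1 for the curves $X_{k'}$ shows that one multiple of $\chi$ kills all the
generators of Step~2.
\end{proof}

We now grant Theorem~\ref{thm:main}~(iii) and deduce the remaining statements.

\begin{proof}[Proof of Theorem~\ref{thm:main} $\mathrm{(i)}$ and $\mathrm{(ii)}$]
(i) By Lemma~\ref{lem:curve}, the components at closed points of a character
$\chi$ of $\Chat_X$ form a compatible system. They determine $\chi$, so $N\chi$
factors through $G_k^{\ab}$.

For a $\Zhat$-module $M$, let $M_\ell$ be the direct factor belonging to $\Zl$
and $M'$ the one belonging to $\Zhat'=\prod_{\ell\ne p}\Zl$. The $\Zl$-linear
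maps $(\Chat_X)_\ell\to\Ql/\Zl$ separate points. They are characters, because
each $\widehat A_\ell$ is finitely generated. Hence $N\Vhat(X)_\ell=0$ for all
$\ell$.

A torsion $\Zhat$-module is the direct sum of its factors $M_\ell$, so it
remains to show that $\Vhat(X)'$ is torsion. Let $P$ be the cokernel of
$\R_X\to\I_X\overset{v}{\to}\bigoplus\Z$. Then
$(\Chat_X)'\otimes\Q=P\otimes\Zhat'\otimes\Q$. Take any $\ell\ne p$. Since
$\Vhat(X)_\ell$ is torsion, the map $P\otimes\Q\to\Q$ given by the valuation of
the norm is injective. Therefore
$(\Chat_X)'\otimes\Q\to(G_k^{\ab})'\otimes\Q$ is injective. This proves
$N\Vhat(X)=0$.

\sn
(ii) Let $w$ be the number of roots of unity in $k$. It kills the torsion of
$G_k^{\ab}$. If $c\in\Chat_X$ has torsion image in $G_k^{\ab}$, then
$wc\in\Vhat(X)$ and so $Nwc=0$. Consequently
\begin{equation}\label{eq:sep}
 \Vhat(X)\cap Nw\,\Chat_X=0,\qquad\text{and thus}\qquad
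 \bigcap_n n\Chat_X=0 .
\end{equation}
As $\Chat_X/n=\C_X/n$, the kernel $D$ of $\C_X\to\Chat_X$ equals
$\bigcap_n n\C_X$. Let $a\in D$ and write $a=nNwc$. Then $c$ has torsion image
in $G_k^{\ab}$, so $Nwc\in D$. Thus $D$ is divisible, and it is the maximal
divisible subgroup.

The subgroups $n\C_X$ are open and closed, so $D$ contains the connected
component of $0$. That component contains the closure of $0$. Conversely, let
$a\in\I_X$ represent an element of $D$. Then $a=\sum_{i=1}^m c_ir_i$ in
$\Ihat_X$, where $c_i\in\Zhat$ and the $r_i\in\I_X$ come from $\R_X$. All these
elements lie in one finite partial sum. The integral linear system
$v(a)=\sum c_i\,v(r_i)$ is solvable in $\Zhat^m$. So it is solvable in $\Z^m$,
and its integral solutions are dense among all solutions. As an integral
solution $(c_i')$ tends to $(c_i)$, the element $a-\sum c_i'r_i$ has valuation
zero and tends to $0$ in the completed partial sum. Hence it tends to $0$ in
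the partial sum itself. So the class of $a$ lies in the closure of $0$.
\end{proof}

For a regular curve $U$ with function field $K$, the kernel and cokernel of the
tame symbol $K_2(K)\to\bigoplus_{x\in U_0}k(x)^\times$ are $H^0(U,\K_2)$ and
$SK_1(U)$. Suslin (\cite{Suslin}, Cor.~23.4) constructed a natural exact
sequence, here of finite groups,
\begin{equation}\label{eq:Suslin}
 0\to H^0(U,\K_2)/n\to H^2(U,\Z/n(2))\to SK_1(U)[n]\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
By (H1) and (\ref{eq:sep}), $\sighat_X$ is injective, and $\Vhat(X)$ embeds in
the finite group $\fgXab/Nw$. The image of $\Chat_X$ in $G_k^{\ab}$ is open.
Hence $\Chat_X$ is finitely generated over $\Zhat$ and its image in $\fgXab$ is
closed. This image is the closure of $\Im(\sigma_X)$, which gives (i).
Assertion (ii) now follows from Theorem~\ref{thm:main}~(ii).

For (iii), let $M$ be the direct sum of the kernels of the tame symbols on
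$K_2(K_y)$, $y\in\Xinf$. There is an exact sequence
$$
 H^0(\Xbar,\K_2)\overset{\alpha}{\to}M\to\C_X\to SK_1(\Xbar)\to0 .
$$
Any field extension is injective on $K_2\otimes\Q$, and $\Xinf\neq\emptyset$.
So $\Ker(\alpha)$ is torsion. Put $Q=\Coker(\alpha)$. Since $M$ is the sum of a
finite group and a uniquely divisible group, we obtain exact sequences
\begin{gather*}
 M_{\tor}\to Q_{\tor}\to H^0(\Xbar,\K_2)\otimes\QZ\to0,\\
 0\to Q_{\tor}\to(\C_X)_{\tor}\to SK_1(\Xbar)_{\tor}\to0 .
\end{gather*}
By (\ref{eq:Suslin}), the $\ell$-primary torsion of $\C_X$ is therefore
cofinitely generated, of the same corank as $H^2(\Xbar,\Ql/\Zl(2))$. By duality
this corank is the dimension of $H^2(\Xbar,\Ql)=H^1(k,H)$, where
$H=H^1(\Xbar_{\kbar},\Ql)$. We have $\dim H^0(k,H)=r$ (\cite{H}, Lem.~2), and
$H^2(k,H)=0$ by local duality and (W). By Tate's Euler characteristic formula
the corank is $r$ for $\ell\ne p$ and $r+2g[k:\Q_p]$ for $\ell=p$. This
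determines the torsion of the maximal divisible subgroup.

The rank of this subgroup is at most $2^{\aleph_0}$. Let $t\in K$ be a
uniformizer at some $y\in\Xinf$. As $a$ runs over a $\Q$-basis of $k$, the
series $\exp(at)\in K_y$ are algebraically independent over $K$. Fix one basis
element $a_0$. The symbols $\{\exp(a_0t),\exp(at)\}$, $a\ne a_0$, lie in
divisible subgroups of $K_2(K_y)$. Their images under
$$
 \C_X\to K_2(K_y)/\Im K_2(K)\xrightarrow{\ d\log\ }\Omega^2_{K_y/K}
$$
are linearly independent. So the rank is $2^{\aleph_0}$.
\end{proof}

\begin{remark}
In \cite{H} the groups $K_2(K_y)$ are discrete. The last map is then
continuous for the discrete topology on its target, so
Theorem~\ref{thm:curve}~(ii) would fail whenever $\Xinf\ne\emptyset$. For proper
curves the two topologies on $\C_X$ agree.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
By (\ref{eq:Suslin}), the cokernel of $H^0(U,\K_2)\otimes\Zl\to H^2(U,\Zl(2))$
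is the finitely generated module $T=\varprojlim SK_1(U)[\ell^n]$. We must show
that each element of $T$ dies on a smaller open set. By Nakayama's lemma it
suffices to generate $T/\ell$ by such elements.

We may compute $T$ from $SK_1(U)\otimes\Zl$. The surjection
$k(x)^\times\otimes\Zl\to(G^{\ab}_{k(x)})_\ell$ is bijective on $\ell$-torsion
and modulo $\ell$, so its kernel $E_x$ is uniquely $\ell$-divisible. Put
$E=\bigoplus_{x\in U_0}E_x$. The quotient of $SK_1(U)\otimes\Zl$ by the image of
$E$ is a quotient of $(\Chat_{\Xbar})_\ell$. It is thus finitely generated, and
has no non-zero divisible element. So for $\beta=(\beta_n)_{n\ge1}\in T$, the
element $\beta_1$ is the class of some $e\in E$. The classes of
$\ell^{1-n}e$ form an element of $T$. It is congruent to $\beta$ modulo
$\ell T$, and it dies outside the support of $e$.
\end{proof}

\section{Compatible Systems}\label{sec:systems}
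In this section we prove Theorem~\ref{thm:main}~(iii). Compatible systems, and
the induction by fibrations into curves, are modelled on Wiesend's covering
data (\cite{Wiesend}, \cite{KS}). His method rests on the theorems of Hilbert
and Chebotarev. In their place we use connectedness in Berkovich spaces.

We write $|V|$ for the topological space of the analytification $V^{\an}$ of
$V$, and use the following results.

\sn
(B1) Analytification preserves \'etale cohomology and higher direct images with
finite coefficients \cite{B95}. This gives a map
$H^i(|V|,\Z)\to H^i(V,\Zl)$. For $V$ smooth and quasi-projective over $k$, the
group $H^i(|V|,\Z)$ is finitely generated \cite{HL}. For every prime $\ell$,
including $p$, the map
$$
 H^i(|V|,\Z)\otimes\Ql\to H^i(V_{\kbar},\Ql)^{G_k}
$$
is bijective \cite{B00}.

\sn
(B2) If $C$ is a smooth curve over a complete non-archimedean field, then $|C|$
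has the homotopy type of a finite graph. If $C$ is proper and has a split
semistable model, one can take the dual graph of the special fibre
(\cite{B90}, Sect.~4.3; \cite{B99}, Th.~8.1).

\sn
Here {\it split} means that in every fibre the nodes are rational and the
components are smooth and geometrically connected.

Compatible systems pull back along all morphisms, and their $\ell$-primary
parts are again compatible systems. Let
$\delta:H^1(-,\Ql/\Zl)\to H^2(-,\Zl)$ be the connecting map. The first lemma
uses Bloch's idea of studying torsion cycles through \'etale cohomology in one
degree lower.

\begin{lemma}\label{lem:surface}
Let $Y$ be a smooth surface over $k$ and $\chi$ an $\ell$-primary compatible
system on $Y$. There is $h\in H^2(Y,\Zl)$ with $h|_C=\delta\chi_C$ for every
regular curve $C\to Y$ and every $\chi_C\in H^1(C,\Ql/\Zl)$ inducing the
pull-back of $\chi$.
\end{lemma}
\begin{proof}
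For $V$ smooth, let $H_i(V,\Lambda)$ denote the motivic homology group
$H^M_{i-2}(V,\Lambda(-1))$. By \cite{Y}, Th.~1.3, $H_1(V,\Z)$ is the tame class
group. This is the quotient of $\bigoplus_{x\in V_0}k(x)^\times$ by the tame
symbols of those elements of the groups $K_2(k(C))$ whose tame symbols and
specializations vanish along $C_\infty$.

\'Etale realization and duality give maps
$$
 c_i:H_i(V,\Z/n)\to H_c^{2d+2-i}(V,\Z/n(d+1))=H^i(V,\Z/n)^\ast,
$$
where $d=\dim V$ and $\ast$ denotes the Pontryagin dual. They are covariant in
$V$. They are compatible with change of coefficients and, up to a universal
sign, with connecting maps. The map $c_1$ is the reciprocity map modulo $n$
(\cite{Y}, Sect.~4.2). By the norm residue theorem, $c_2$ is bijective for
$d=1$ and injective for $d=2$ (\cite{Y}, Prop.~3.2).

The reciprocity law on curves shows that $\chi$ defines a character of
$H_1(Y,\Z)$. Consider the composite
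$$
 H_2(Y,\Ql/\Zl)\overset{\partial}{\to}H_1(Y,\Z)\overset{\chi}{\to}\Ql/\Zl .
$$
Extend it along the injection $c_2$ to
$\varinjlim_n H^2(Y,\Z/\ell^n)^\ast$. The extension is given by some
$h\in H^2(Y,\Zl)$. For $z\in H_2(C,\Ql/\Zl)$ we get
$$
 \langle h|_C,c_2z\rangle=\chi(\partial z)=\pm\langle\delta\chi_C,c_2z\rangle .
$$
As $c_2$ is surjective for $C$, the class $\pm h$ has the required property.
\end{proof}

The next lemma carries the vanishing of a compatible system from one fibre of a
fibration to another. Let $D$ be a smooth geometrically connected curve over
$k$. Let $f:\Ybar\to D$ be a smooth proper family of geometrically connected
curves with disjoint sections $s_0,\dots,s_m$, and put
$Y=\Ybar\ssm\bigcup_{i\ge1}s_i(D)$. For $\eta\in|D|$, let $\rho(\eta)$ be the
rank of $H^1(|\Ybar_\eta|,\Z)$, the fibre being taken over the completed
residue field of $\eta$.

\begin{lemma}\label{lem:propagate}
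Let $Z\subset|D|$ be a subset on which $\rho$ is constant and in which the
closed points of $D$ are dense. Let $a,a'\in D(k)$ lie in the same connected
component of $Z$. If a compatible system $\chi$ on $Y$ vanishes on $s_0(D)$ and
on $Y_{a'}$, then it vanishes on $Y_a$.
\end{lemma}
\begin{proof}
We may assume that $\chi$ is $\ell$-primary. The class $h$ of
Lemma~\ref{lem:surface} vanishes on $s_0(D)$ and on $Y_{a'}$.

\sn
{\it Step 1. The class $h$ extends to $\Ybar$.}
Its residue along $s_i$ lies in $H^1(D,\Zl(-1))$ and vanishes at the rational
point $a'$. The classes vanishing at $a'$ inject into
$H^1(D_{\kbar},\Zl(-1))^{G_k}$. This group is torsion free, hence zero by (W).
So $h$ extends to an element of $H^2(\Ybar,\Zl)$, again written $h$. It
vanishes on $\Ybar_{a'}$ by the Gysin sequence, because $H^0(k,\Zl(-1))=0$.

\sn
{\it Step 2. A multiple $\ell^jh$ comes from $H^2(|\Ybar|,\Z)\otimes\Zl$.}
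Since $H^2(k,\Ql)=0$, there is an exact sequence
$$
 0\to H^1(k,H^1(\Ybar_{\kbar},\Ql))\to H^2(\Ybar,\Ql)\to
 H^2(\Ybar_{\kbar},\Ql)^{G_k},
$$
and similarly for $D$ and $\Ybar_{a'}$. By (B1) there is
$t\in H^2(|\Ybar|,\Z)\otimes\Ql$ such that $h-t$ lies in the left term. By (B2),
$t$ vanishes on $s_0(D)$ and on $\Ybar_{a'}$, and hence so does $h-t$.

By the Leray sequence, restriction to these two curves is an injection
$$
 H^1(\Ybar_{\kbar},\Ql)\to H^1(D_{\kbar},\Ql)\oplus H^1(\Ybar_{a',\kbar},\Ql).
$$
Its image is the sum of the first term and the monodromy invariants in the
second. By the theorem of the fixed part (\cite{Deligne}, Th.~4.1.1), these
invariants come from a smooth compactification of $\Ybar$. So they correspond
to an abelian subvariety of the Jacobian of $\Ybar_{a'}$, defined over $k$. By
Poincar\'e reducibility the injection splits as a map of $G_k$-modules. It is
therefore injective on $H^1(k,-)$, and $h=t$ in $H^2(\Ybar,\Ql)$.

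\sn
{\it Step 3. Each $\eta\in Z$ has an open neighbourhood $U$ in $|D|$ such that
$h|_{\Ybar_z}$ vanishes either for all closed points $z\in U\cap Z$ or for none.}
Put $L=R^1f_\ast\Zl$. We have $s_0^\ast h=0$ and
$H^0(D,R^2f_\ast\Zl)=H^0(D,\Zl(-1))=0$. So $h$ corresponds to a class
$e\in H^1(D,L)$, and $h|_{\Ybar_z}=0$ if and only if the restriction
$e_z\in H^1(k(z),L)$ is zero.

The map $|\Ybar|\to|D|$ is a proper map of locally compact spaces. Apply
topological proper base change and (B2) to the fibre over $\eta$. We find a
connected open $U\ni\eta$ with two properties. First, every class in
$H^2(|\Ybar|,\Z)$ vanishes over $U$. Second, a basis of $H^1(|\Ybar_\eta|,\Z)$
extends over $U$. Let $\Pi$ be the fundamental group classifying the finite
\'etale covers of the analytic space $U$, and regard $L$ as a $\Pi$-module.

By the first property and Step~2, $\ell^je$ vanishes in $H^1(\Pi,L/\ell^n)$ for
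all $n$, and hence in $H^1(\Pi,L)$. So $e|_\Pi$ is the image of some
$c\in(L\otimes\Ql/\Zl)^\Pi$ under the connecting map. Therefore
\begin{equation}\label{eq:criterion}
 e_z=0\iff c\in L^{G_{k(z)}}\otimes\Ql/\Zl .
\end{equation}

The second property gives a map $\Zl^{\rho(\eta)}\to L^\Pi\subset L$. We claim
that the induced map to $L/\ell$ is injective. Indeed, suppose that a
topological cover of $\Ybar_\eta$ is geometrically trivial. Then it comes from
the base field. It splits at the rational point $s_0(\eta)$, so it is trivial.
Hence the image $W$ of our map is a saturated submodule of $L$ of rank
$\rho(\eta)$.

For a closed point $z\in U\cap Z$, the module $L^{G_{k(z)}}$ contains $W$. It
has rank $\rho(z)=\rho(\eta)$ by (B1), so it equals $W$. The condition
(\ref{eq:criterion}) is thus independent of $z$.

\sn
{\it Step 4.}
Divide the closed points $z\in Z$ into two sets according to whether
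$h|_{\Ybar_z}$ vanishes. The closures of these sets in $Z$ cover $Z$ by density,
and are disjoint by Step~3. Hence $h|_{\Ybar_a}=0$.

It follows that a class in $H^1(Y_a,\Ql/\Zl)$ inducing $\chi$ on $Y_a$ lifts to
$H^1(Y_a,\Ql)$. By (B1) this space is spanned by $H^1(k,\Ql)$ and
$H^1(|Y_a|,\Z)$. Classes of the second kind vanish at closed points. So $\chi$
is constant on $Y_a$, and it vanishes at $s_0(a)$.
\end{proof}

To apply this we need to join closed points of arbitrarily large degree to
finitely many fixed ones. For a projective $\O$-scheme $\B$ with special fibre
$\B_s$, let $\red:|\B_k|\to\B_s$ be the reduction map. The inverse image of a
closed set under $\red$ is open.

\begin{lemma}\label{lem:connect}
Let $\B$ be an integral, projective and flat $\O$-scheme of relative dimension
$n\ge1$. Let $B\subset\B_k$ be a dense open subset and $\rho$ a constructible
function on $\B_s$. There are a dense open $B'\subset B$, a finite set
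$\Sigma\subset B_0$ and an integer $M$ with the following property.

For each $b\in B'_0$ there are an extension $k'/k(b)$ of degree $\le M$, a
smooth geometrically connected curve $D$ over $k'$, a $k$-morphism $D\to B$, and
points $a,a'\in D(k')$ above $b$ and above a point of $\Sigma$ respectively,
such that $a$ and $a'$ lie in a connected subset of $|D|$ on which
$\rho\circ\red$ is constant.
\end{lemma}
\begin{proof}
Let $T\subset\B_s$ be closed and irreducible, of dimension $e$. By noetherian
induction it suffices to treat the points $b$ which reduce into some dense open
subset of $T$.

By prime avoidance, choose forms $F_{e+1},\dots,F_n$ which vanish on $T$ and cut
out a set of dimension $e$ in $\B_s$. Then choose $F_0,\dots,F_e$ so that all
the $F_i$ have no common zero in $\B_s$. Raise them to a common degree and lift
them to $\O$. They define a finite surjection $\varphi:\B\to\P^n_{\O}$. The
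image $\Lambda=\varphi(T)$ is a linear subspace of the special fibre, and $T$ is
an irreducible component of $\varphi^{-1}(\Lambda)$. Choose a dense open
$\Lambda^\circ\subset\Lambda$ such that
$T^\circ=T\cap\varphi^{-1}(\Lambda^\circ)$ is open and closed in
$\varphi^{-1}(\Lambda^\circ)$ and $\rho$ is constant on $T^\circ$.

Let $\Delta=\varphi(\B_k\ssm B)$. Choose $o\in\P^n(\kbar)$ outside $\Delta$ with
reduction in $\Lambda^\circ$. Let $\Sigma$ be the set of closed points above
$o$, and put $B'=\B_k\ssm\varphi^{-1}(\Delta)$.

Let $b\in B'(\kbar)$ reduce into $T^\circ$. Take a line $l$ through $\varphi(b)$
and $o$, defined over $k_1=k(b,o)$. Over $\mathbb{C}_p$, let $\gamma\subset|l|$
be the arc joining these two points. We claim that $\gamma$ reduces into
$\Lambda^\circ$. If the end points have the same reduction, then $\gamma$ stays
in their residue polydisc. Otherwise $l$ reduces to a line in $\Lambda$. Each
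point of $\gamma$ then reduces to the reduction of an end point or to the
generic point of that line, and all of these lie in the open set
$\Lambda^\circ$.

The reduced inverse image of $l$ in $\B_{k_1}$ has pure dimension $1$. Let $E$
be its normalization. It is finite and flat over $l$, of degree at most the
maximal number $m$ of points in a geometric fibre of $\varphi$. Take
$a\in E(\kbar)$ above $b$. The inverse image of $\gamma$ in
$|E_{\mathbb{C}_p}|$ maps to $\gamma$ by an open and closed map with fibres of
at most $m$ points. So it has at most $m$ connected components, and each of them
maps onto $\gamma$. The component $P$ containing $a$ thus contains a point $a'$
above $o$. Now $P$ is connected, reduces into $\varphi^{-1}(\Lambda^\circ)$, and
contains $a$. Hence it reduces into $T^\circ$.

Let $k'=k_1(a,a')$, so that $[k':k(b)]\le m^2[k(o):k]$. Let $D$ be the inverse
image of $B$ in the connected component of $E_{k'}$ containing $a$. It is
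geometrically connected, since it has a rational point. The points removed lie
above the finite set $l\cap\Delta$, which does not meet $\gamma$. So the image
of $P$ lies in $|D|$, and is the required subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} $\mathrm{(iii)}$]
We first prove the following for every variety $X$, by induction on
$d=\dim X$.
\begin{quote}
$(\ast)$ There are a finite set $S\subset X_0$ and an integer $N\ge1$ such that
$N$ kills every compatible system on $X$ which vanishes on $S$.
\end{quote}
If $(\ast)$ holds for finitely many subvarieties covering $X$, it holds for $X$.
Let $X'\to X$ be quasi-finite, with residue degrees at most $m$. If a system
vanishes on $X'$, then by corestriction it is killed by $m!$ on the image of
$X'$. So we may assume that $X$ is integral, and we may replace $X$ by any
integral variety which is quasi-finite and dominant over it.

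The case $d=0$ is trivial. If $d=1$, we may assume that $X$ is regular and has a
point $o$ which is rational over its field of constants. A system vanishing at
$o$ comes from a character of $\fgXab$, and is killed by the order of the finite
group in (H2). So $(\ast)$ holds with $S=\{o\}$.

Let $d\ge2$. Regard $k(X)$ as the function field of a curve over a subfield of
transcendence degree $d-1$. We use de Jong's theorem that a projective family
of curves becomes split semistable after alteration of the base and of the
total space (\cite{dJ97}, Th.~2.4 and \cite{dJ96}, Th.~5.8). A further
alteration of the base makes any finite set of points of the generic fibre
rational. So we may assume that
$$
 X=\Y_B\ssm\big(s_1(B)\cup\dots\cup s_m(B)\big).
$$
Here $\Y\to\B$ is a split semistable curve over an integral, projective and flat
$\O$-scheme. It is smooth over the dense open set $B\subset\B_k$, and
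$s_0,\dots,s_m$ are disjoint sections over $B$.

Let $\rho$ be the first Betti number of the dual graph of the fibre of $\Y$,
a constructible function on $\B_s$. Take $B'$, $\Sigma$ and $M$ as in
Lemma~\ref{lem:connect}. By induction, $(\ast)$ holds for
$$
 X^\flat=s_0(B)\cup X_{B\ssm B'}\cup\bigcup_{b\in\Sigma}X_b .
$$
It is thus enough to show that $M!$ kills every system $\chi$ which vanishes on
$X^\flat$.

Let $b\in B'_0$, and take $k'$, $D$, $a$ and $a'$ as in Lemma~\ref{lem:connect}.
By (B2), the function $\rho\circ\red$ on $|D|$ is the function $\rho$ of
Lemma~\ref{lem:propagate} for the family $\Y\times_{\B}D$. Its level set $Z$
through $a$ is the inverse image of a constructible subset of $\B_s$. So $Z$ is
a finite union of strictly analytic domains, and the closed points are dense in
it. Lemma~\ref{lem:propagate}, applied over $k'$ to $Y=X\times_BD$, shows that
$\chi$ vanishes on $Y_a=X_b\otimes_{k(b)}k'$. Hence $M!\,\chi$ vanishes on
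$X_b$. This proves $(\ast)$.

Finally, let $X$ be geometrically connected, with $S$ and $N$ as in $(\ast)$.
Choose a finite extension $k'/k$ over which the geometric points above $S$ are
rational and are joined by chains of smooth geometrically connected curves,
with rational junction points. Let $\chi$ be any compatible system. Subtract
from $\chi|_{X_{k'}}$ the constant $\psi\in H^1(k',\QZ)$ given by its value at
one of these points, and apply the case $d=1$ along the chains. We obtain an
integer $N_1$, independent of $\chi$, such that $N_1(\chi|_{X_{k'}}-\psi)$
vanishes at all points above $S$. By corestriction, the system
$$
 N_1[k':k]\,\chi-N_1\operatorname{Cor}_{k'/k}(\psi)
$$
vanishes on $S$. Hence $NN_1[k':k]\,\chi$ is constant.
\end{proof}

\end{document}
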